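\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Lma}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Flat Tangent Cones of Expanding Ricci Solitons]
{Expanding Gradient Ricci Solitons With Flat Tangent Cones: Rigidity And Non-K\"ahler Examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study expanding gradient Ricci solitons whose curvature decays faster than quadratically in the distance $s$. We show that this decay follows from an averaged version of it and, in dimension four, from the sole condition $R=o(s^{-4})$ on the scalar curvature, which is optimal. Under these weaker assumptions, a soliton which is simply connected at infinity is $\mathbb{R}^n$. Moreover, without the topological assumption the soliton need not even be locally K\"ahler: in every even dimension $n\geq4$ we construct infinitely many simply connected examples with holonomy $SO(n)$.
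\end{abstract}

\maketitle

\section{Introduction}

Expanding Ricci solitons describe how the Ricci flow can leave a conical singularity. The simplest cones are the flat ones, and the solitons coming out of them satisfy
\begin{equation}\label{fast}
\lim_{s\rightarrow\infty}s^2\cdot|Sect|=0,\qquad s=dist(O,x).
\end{equation}
In this article, we ask how little is needed to obtain \eqref{fast} and how rigid such solitons are.

We first recall what is known for $n\geq3$. In \cite{Ch}, C.-W. Chen proved that a gradient expanding soliton with \eqref{fast}, which has one end and is simply connected at infinity, has $\mathbb{R}^n$ as its tangent cone at infinity. Chen and A. Deruelle \cite{CD} showed that in general each end is asymptotic to some $\mathbb{R}^n/\Gamma$, and Deruelle \cite{De} obtained a Gaussian rate of convergence. P.-Y. Chan \cite{Chan} proved that there is only one end, and that the soliton itself is $\mathbb{R}^n$ if it is simply connected at infinity or if $n$ is odd. For $n=3$ he only needed $R=o(s^{-2})$, where $R$ is the scalar curvature.

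We obtain all these conclusions from weaker assumptions (Theorem \ref{rigid}). It is enough that the curvature tends to zero, at no particular rate, and that its $L^p$ average on the ball of radius $s$ is $o(s^{-2})$ for some $p>1$. One can take $p=1$ when $|Sect|\leq Cs^{-\varepsilon}$. In dimension four it is enough that $R=o(s^{-4})$, with no other assumption on the curvature or the potential, and $O(s^{-4})$ is not enough.

The topological assumption cannot be dropped when $n$ is even, because of the K\"ahler examples of M. Feldman, T. Ilmanen and D. Knopf \cite{FIK}. The K\"ahler solitons with \eqref{fast} are classified by the work of R. Conlon, Deruelle and S. Sun \cite{CoD,CDS}. To our knowledge, every example found so far is K\"ahler up to a finite cover. If this were always so, the theorem of \cite{Ch} would extend to a full classification. The parallel statement for Ricci-flat four-manifolds is the conjecture of S. Bando, A. Kasue and H. Nakajima \cite{BKN}. I. Lopez and T. Ozuch \cite{LO} proved rigidity for spin solitons with suitable groups at infinity. R. Bamler, E. Chen and Conlon \cite{BCC} found a non-K\"ahler soliton with a K\"ahler tangent cone, but their cone is not flat.

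We show that this extension is false in every dimension left open by Chan's theorem (Theorem \ref{main}). For each even $n\geq4$ and each large integer $q$, there is a simply connected gradient expanding soliton which satisfies \eqref{fast}, has tangent cone $\mathbb{R}^n/\mathbb{Z}_{q^2+1}$ and has holonomy $SO(n)$. It is obtained by superposing two explicit solitons which are K\"ahler for different complex structures. They interact in a region modelled on a product of two cigars. (Pieces with opposite orientations were glued in another setting by S. Brendle and N. Kapouleas \cite{BK}.)

In the next section, we estimate the potential function when $R$ tends to zero. In Section 3, we prove the rigidity theorem. Sections 4 and 5, which are independent of these results, describe the K\"ahler pieces and their superposition. The solitons are constructed in the last section. Throughout, $B_s$ is the geodesic ball with center $O$ and radius $s$, and $C$, $c$ are positive constants which may change from line to line.

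\section{The growth of $f$ when the scalar curvature tends to zero}

Let $(M^n,g,f)$ be a complete, connected, non-compact expanding gradient Ricci soliton,
$$R_{ij}+\nabla_i\nabla_jf=-g_{ij}.$$
We write $F=-f$ and $\Delta_F=\Delta+\nabla_{\nabla F}$. The following facts are standard; see \cite{De}, and \cite{PRS} for the lower bound of $R$.

\begin{Lma}\label{id}
After adding a constant to $F$, we have
$$|\nabla F|^2+R=2F,\qquad \Delta F=n+R,\qquad R\geq-n,$$
$$\Delta_FR=-2R-2|Ric|^2,$$
and $\Delta_FT=-2T+Rm*T$ for $T=Ric$ and $T=Rm$.
\end{Lma}

The next theorem was proved by Chan \cite{Chan} when $n=3$ or the curvature is bounded.

\begin{Thm}\label{proper}
If $R\rightarrow0$ at infinity, then $2F/s^2\rightarrow1$.
\end{Thm}

\begin{proof}
Step 1. We claim that there are no points $x_k,y_k\rightarrow\infty$ in $\{F\leq1\}$ with $dist(x_k,y_k)=4$. Suppose there are. By Lemma \ref{id}, $F$ and $|\nabla F|$ are uniformly bounded on $\Omega_k=B_{40}(x_k)$, and $|R|\leq\epsilon_k\rightarrow0$ there. Let $\phi$ be a $1$-Lipschitz cut-off function on $\Omega_k$ which equals $1$ on $B_{20}(x_k)$. Integrating $-\Delta_FR\geq-2\epsilon_k$ against $(\epsilon_k-R)\phi^2e^F$, we get
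$$\int|\nabla R|^2\phi^2\leq C\epsilon_k^2Vol(\Omega_k).$$
Integrating the equation of $R$ against $\phi^2e^F$, we then get $\int|Ric|^2\phi^2\leq C\epsilon_kVol(\Omega_k)$.

The Bakry--\'Emery tensor and $|\nabla F|$ are bounded on $\Omega_k$. So volume doubling and the segment inequality of J. Cheeger and T. Colding hold there with uniform constants \cite{CC,WW,WZ}. They imply that, for fixed $\delta\in(0,1)$, the average of $\int_\gamma|Ric|$ over the minimizing geodesics $\gamma$ from $B_\delta(x_k)$ to $B_\delta(y_k)$ is at most $C(\delta)\sqrt{\epsilon_k}$. Along one of these geodesics, $\int|F''-1|\rightarrow0$. At its midpoint we have $F\leq1-2+C\delta+o(1)$. For small $\delta$ this contradicts $2F\geq R$.

Step 2. We show that $\{F<1\}$ is bounded. Choose $r$ such that $|R|\leq1$ outside $B_r$, and $a>\max\{1,\sup_{B_r}F\}$. If $\{F<1\}$ is unbounded, then by Step 1 it has a bounded component $U$ at distance more than $2a$ from $B_r$. Outside $B_r$ we have $|\nabla F|\geq1$ wherever $F\geq1$. Hence the flow lines of $\nabla F/|\nabla F|^2$ starting from $\partial U$ cannot reach $B_r$ before the level $F=a$, and they cannot enter it afterwards. The union of $U$ and these lines is open. It is also closed, because its intersection with each $\{F\leq b\}$ is compact. It misses $B_r$, which contradicts the connectedness of $M$.

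Step 3. Now $|\nabla\sqrt{2F}|^2=1-R/2F\rightarrow1$ at infinity. Integrating along minimizing geodesics gives $\sqrt{2F}\leq(1+o(1))s$. Integrating along descending gradient lines gives the opposite inequality.
\end{proof}

\section{Tangent cones at infinity under weaker curvature decay}

We shall use the following results, in which $n\geq3$.

\begin{Lma}[{Deruelle, \cite[Theorem 3.4]{De}}]\label{der}
If $s^2|Ric|\rightarrow0$, then $M$ is smoothly asymptotic, at a Gaussian rate, to a Ricci-flat cone over a smooth closed manifold.
\end{Lma}

\begin{Lma}[Chan, \cite{Chan}]\label{chan}
Suppose that $R$ is bounded and $F\rightarrow\infty$.
\begin{enumerate}
\item[(a)] If $\liminf s^2R\geq0$, then $R\geq0$ and $M$ has one end.
\item[(b)] If $n=4$, then $Rm$ is bounded.
\item[(c)] If \eqref{fast} holds, and $n$ is odd or $M$ is simply connected at infinity, then $M$ is isometric to $\mathbb{R}^n$.
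\end{enumerate}
\end{Lma}

\begin{Thm}\label{rigid}
Let $(M^n,g,f)$, $n\geq3$, be a complete non-compact expanding gradient Ricci soliton which satisfies one of the following conditions.
\begin{enumerate}
\item[(i)] $|Sect|\rightarrow0$ and $\frac{1}{Vol(B_s)}\int_{B_s}|Rm|^p=o(s^{-2p})$ for some $p>1$.
\item[(ii)] $|Sect|\leq Cs^{-\varepsilon}$ for some $\varepsilon>0$, and $\frac{1}{Vol(B_s)}\int_{B_s}|Rm|=o(s^{-2})$.
\item[(iii)] $n=4$ and $R=o(s^{-4})$.
\end{enumerate}
Then \eqref{fast} holds, $M$ has one end, and its tangent cone at infinity is a flat cone $\mathbb{R}^n/\Gamma$. If $M$ is simply connected at infinity or $n$ is odd, then $M$ is isometric to $\mathbb{R}^n$.
\end{Thm}

Note that \eqref{fast} implies (i) for all $p<n/2$, and also (ii), by the volume estimate of \cite{Ch}. When $n=4$, it implies (iii) by Lemma \ref{der}.

\begin{proof}
Theorem \ref{proper} applies in all cases. By Lemmas \ref{der} and \ref{chan}, we only need to prove \eqref{fast}. In Steps 1--3 we assume (i) or (ii), and put $u=|Rm|$. In both cases $u\rightarrow0$, the average of $u$ on $B_s$ is $o(s^{-2})$, and the average of $u^2$ is $O(s^{-2-\varepsilon})$ for some $\varepsilon\in(0,1)$.

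Step 1. Let $D_r=\{2F\leq r^2\}$ and $V(r)=Vol(D_r)$. For large $r$,
$$rV'=\int_{\partial D_r}\frac{|\nabla F|^2+R}{|\nabla F|}=(1+O(r^{-2}))\Big(nV+\int_{D_r}R\Big).$$
So $V$ is doubling. Since $B_{r/2}\subset D_r\subset B_{2r}$, the bounds on the averages also hold on $D_r$. Then $rV'/V=n+O(r^{-2})$ and $V\leq Cr^n$. Therefore, as $t\rightarrow0^+$,
\begin{equation}\label{lap}
\int ue^{-tF}=o(t^{-\frac{n-2}{2}}),\qquad \int u^2e^{-tF}=O(t^{-\frac{n-2-\varepsilon}{2}}).
\end{equation}

Step 2. By Lemma \ref{id} and Kato's inequality, $v=u$ is a weak solution of
\begin{equation}\label{sub}
\Delta_Fv\geq-(2+C_0u)v.
\end{equation}
Let $v\geq0$ be any bounded continuous weak solution of \eqref{sub}, and put $J_v(t)=t^{\frac{n-2}{2}}\int ve^{-tF}$. Since the volume growth is polynomial, we may test \eqref{sub} with $e^{-tF}$. The left-hand side gives
$$-(1+t)\int v\,\dv(e^{-tF}\nabla F)=-(1+t)\int v\,\big(n+(1+t)R-2tF\big)e^{-tF}.$$
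Using $|R|\leq Cu$, we obtain, with $C_1=C_1(n)$,
\begin{equation}\label{J}
J_v'(t)\leq C_1t^{\frac{n-4}{2}}\int uv\,e^{-tF}\qquad(0<t\leq1).
\end{equation}
By \eqref{lap}, $J_u(0^+)=0$ and $J_u'\leq Ct^{\varepsilon/2-1}$. Hence $J_u\leq Ct^{\varepsilon/2}$.

Step 3. We have $\Delta_FF^{-2}=(-4+o(1))F^{-2}$ at infinity. Choose $r$ such that $\Delta_FF^{-2}\leq-3F^{-2}$, $C_0u\leq1$ and $C_1u\leq\varepsilon/4$ outside $D_r$. Choose $A$ such that $u<AF^{-2}$ on $\partial D_r$. Let $v=(u-AF^{-2})_+$ outside $D_r$ and $v=0$ on $D_r$. Then $v$ satisfies \eqref{sub}, and \eqref{J} shows that $t^{-\varepsilon/4}J_v$ is nonincreasing. It tends to $0$ as $t\rightarrow0^+$, because $J_v\leq J_u$. So $v\equiv0$, that is, $|Rm|\leq Cs^{-4}$.

Step 4. Assume (iii). By Lemma \ref{chan}, $R\geq0$ and $Rm$ is bounded. We compare $|Ric|^2$ with $R$, as in \cite{Chan}. For large $A$, the bounded function $w=|Ric|^2-AR$ satisfies
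$$\Delta_Fw\geq(2A-C)|Ric|^2+2AR\geq2w.$$
Since $\Delta_F(F+\frac n2)=2(F+\frac n2)$, the function $w-\delta(F+\frac n2)$ has no positive maximum for any $\delta>0$. Hence $w\leq0$ and $|Ric|=o(s^{-2})$. A four-dimensional Ricci-flat cone is flat, so Lemma \ref{der} gives \eqref{fast}.
\end{proof}

\begin{Rmk}
The rate in (iii) is optimal. The cone over a non-round Berger sphere with scalar curvature $6$ is scalar-flat but not flat. By \cite{BC}, every cone over $\mathbb{S}^3$ with $R\geq0$ is the asymptotic cone of a gradient expanding soliton on $\mathbb{R}^4$. Away from the vertex, the associated Ricci flow is smooth up to $t=0$. Its scalar curvature is thus $O(t)$, which means $R=O(s^{-4})$ on the soliton.
\end{Rmk}

\begin{Rmk}
Bryant's expanding solitons show that $o$ cannot be replaced by $O$ in (i) or (ii). In (i) we cannot replace $|Sect|\rightarrow0$ by boundedness when $n\geq5$ and $p<2$. Indeed, the product of $\mathbb{R}^{n-4}$ with the soliton of \cite{FIK} asymptotic to $\mathbb{R}^4/\mathbb{Z}_3$ is simply connected at infinity, and its average of $|Rm|^p$ is $O(s^{-4})$. We do not know whether $p=1$ is allowed in (i).
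\end{Rmk}

\section{K\"ahler solitons outside an ellipsoid}

From now on $n=2m\geq4$. For a symmetric $2$-tensor $h$, let $Rm(h)_{ij}=R_{ikjl}h_{kl}$, with the sign such that $Rm(g)=Ric$. Put
$$Lh=\Delta_Fh+2Rm(h),\qquad \I(h)=\int\big(|\nabla h|^2-2\langle Rm(h),h\rangle\big)e^F.$$
For any smooth function $\Phi$ and compactly supported $h$, expanding $\int|\nabla h+d\Phi\otimes h|^2e^F\geq0$ gives
\begin{equation}\label{hardy}
\int|\nabla h|^2e^F\geq\int(\Delta_F\Phi-|\nabla\Phi|^2)|h|^2e^F.
\end{equation}

On $\mathbb{C}^m$ we use $x_j=|z_j|^2/2$, $\theta_j=\arg z_j$ and $F=\sum x_j$. Given $\lambda_1,\dots,\lambda_m>0$, define $\xi\geq0$ on $\{\sum x_j/\lambda_j\geq1\}$ by $\sum x_j/(\xi+\lambda_j)=1$. Put
$$\nu_j=\frac1{\xi+\lambda_j},\quad w_j=x_j\nu_j,\quad Q=\sum x_j\nu_j^2,\quad E=e^{-\xi}\prod\lambda_j\nu_j,$$
$$N=\frac{E}{2(1-E)Q}\,\nu\nu^T,\qquad A=\diag\Big(\frac1{2x_j}\Big)+N.$$
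Then $H=A^{-1}=\diag(2x_j)-\frac{2E}{Q}ww^T$. Where $\xi>0$ and all $x_j>0$, we consider
$$g_\lambda=\sum A_{jk}dx_jdx_k+\sum H_{jk}d\theta_jd\theta_k.$$
These metrics belong to the ansatz of hamiltonian $2$-forms \cite{ACG}, which was applied to solitons in \cite{LT,Ci}. We verify the equation directly.

\begin{Prop}\label{kahler}
The metric $g_\lambda$ is K\"ahler and $\nabla^2F=Ric+g_\lambda$. Moreover, $\Delta_FF=2F+n$ and $|\nabla F|^2\leq2F$.
\end{Prop}

\begin{proof}
Write $\partial_j=\partial/\partial x_j$. Since $\partial_j\xi=\nu_j/Q$, the forms $dt_k=\sum_jA_{jk}dx_j$ are closed. So $g_\lambda=\sum H_{jk}(dt_jdt_k+d\theta_jd\theta_k)$ is K\"ahler, with holomorphic coordinates $t_k+i\theta_k$ and K\"ahler form $\sum dx_k\wedge d\theta_k$. The field $\nabla F=\sum\partial_{t_k}$ is real holomorphic. Hence the soliton equation follows once we know that
$$\partial_{t_k}(F+\log\det H)=e^{-F}\sum_j\partial_j(e^FH_{jk})=\Delta_Fx_k$$
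equals $2x_k+2$. The term $\diag(2x_j)$ of $H$ gives exactly this value. The field $w=\sum w_j\partial_j$ satisfies
$$w(\xi)=w(F)=1,\qquad w(w_k)=0,\qquad \sum\partial_j(w_j/Q)=\sum\nu_j/Q.$$
Since $dE/d\xi=-(1+\sum\nu_j)E$, the other term of $H$ gives zero. Finally, $|\nabla F|^2=\sum H_{jk}\leq2F$.
\end{proof}

We need a quantitative form of stability. The Hermitian part of the argument is standard; compare \cite[Chapter 12]{Be} and the result of K. Naff and Ozuch used in \cite{BCC}.

\begin{Prop}\label{stable}
Suppose that $\min\lambda_j\geq C(m)$. Then $|Rm|\leq C(m)\max\lambda_j$. Moreover, consider a K\"ahler manifold with a smooth function $F$, not necessarily complete, which is locally isomorphic to $(g_\lambda,F)$ on a dense open set. Then $\I(h)\geq2\int|h|^2e^F$ for all compactly supported Lipschitz $h$.
\end{Prop}

\begin{proof}
Step 1. In the coordinates $t_k+i\theta_k$ we have $g_{j\bar k}=H_{jk}/2$, and
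$$R_{i\bar jk\bar l}=-\tfrac18\sum H_{ja}H_{lb}\,\partial_a\partial_bH_{ik}.$$
So the eigenvalues of $-2Rm$ on anti-Hermitian tensors are those of the map $\mathcal{C}(S)=-\sum S_{ab}\partial_a\partial_bH$ on symmetric matrices. They are real, they control $|Rm|$, and they do not change under affine changes of $x$.

Fix a point, whose data we mark by $0$. Put $b_j=\nu^0_jw^0_j/Q^0\geq0$, so that $\sum b_j=1$. Use the coordinates $\hat x_j=\nu_j^0(x_j-x_j^0)/Q^0$. Then $\hat\xi=\xi-\xi^0$ and the new components $\hat w_j$ of $w$ satisfy
$$\sum\frac{\hat x_j-b_j\hat\xi}{1+\nu_j^0\hat\xi}=0,\qquad \hat w_j=\frac{b_j+\nu_j^0\hat x_j}{1+\nu_j^0\hat\xi},$$
$$\frac Q{Q^0}=\sum\frac{\hat w_j}{1+\nu_j^0\hat\xi},\qquad \frac E{E^0}=\frac{e^{-\hat\xi}}{\prod(1+\nu_j^0\hat\xi)}.$$
These functions are smooth in $(\hat x,\nu^0,b)$ near $\hat x=0$. For $\nu^0=0$ we get $\hat\xi=\sum\hat x_j$, $\hat w=b$ and $Q=Q^0$. Therefore
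$$\mathcal{C}=\frac{2E}{Q}\Big(\Pi+O\big(1/\min\lambda_j\big)\Big),\qquad \Pi(S)=\Big(\sum S_{jk}\Big)bb^T.$$
Since $\Pi$ is bounded and $\Pi^2=\Pi$, the eigenvalues of the bracket lie in $[-C/\min\lambda_j,\,C]$. We have $1/Q\leq\xi+\max\lambda_j$, which gives the bound on $|Rm|$. We also have $1/Q\leq F$ by the Cauchy--Schwarz inequality. Hence all eigenvalues of $\mathcal{C}$ are at least $-F/4$.

Step 2. Both $\nabla$ and $Rm$ preserve the splitting into Hermitian and anti-Hermitian tensors. If $h$ is anti-Hermitian, then Step 1 and \eqref{hardy} with $\Phi=F/2$ give $\I(h)\geq\int\frac F4|h|^2e^F$. This suffices because $F\geq\min\lambda_j$. If $h$ is Hermitian, let $\alpha=h(J\cdot,\cdot)$ and let $\delta_F$ be the adjoint of $d$ for the weight $e^F$. Since $Ric-\nabla^2F=-g$, the Weitzenb\"ock formula reads
$$(d\delta_F+\delta_Fd)\alpha=(-Lh-2h)(J\cdot,\cdot).$$
The operator on the left is nonnegative.
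\end{proof}

\section{Estimates on approximate solitons}

Let $q$ be a large integer. In this section, constants do not depend on $q$, and $o(1)$ refers to $q\rightarrow\infty$.

We first describe the manifold, by a variant of the quotient construction of toric varieties \cite{Gu}. Write $z=(z_1,z')\in\mathbb{C}\times\mathbb{C}^{m-1}$, $y=(|z_1|^2/2,|z'|^2/2)$ and $F=y_1+y_2$. Put
$$a_1=\frac{(q,1)}{q^2+1},\quad a_2=\frac{(1,q)}{q^2+1},\quad c_i=1-a_i\cdot(1,m-1),\quad \ell_i=a_i\cdot y-c_i.$$
Let $M$ be the quotient of
$$Z=\{(z_1,z',v_1,v_2)\in\mathbb{C}^{m+2}:\ |v_1|^2=2\ell_1,\ |v_2|^2=2\ell_2\}$$
by the action of $(\zeta_1,\zeta_2)\in U(1)^2$ given by
$$(\zeta_1z_1,\ \zeta_2z',\ \zeta_1^{-q}\zeta_2^{-1}v_1,\ \zeta_1\zeta_2^{-q}v_2).$$
(The K\"ahler quotient would have $\zeta_1^{-1}$ in the last entry.)

At each point of $Z$, one of the pairs $(y_2,\ell_2)$, $(y_1,\ell_1)$, $(y_1,y_2)$ has both entries at least $1$: the first if $y_1\leq q/2$, the second if $y_2\leq q/2$, and the third otherwise. Take the two complex coordinates corresponding to this pair, using the largest component of $z'$ for $y_2$. A unique $(\zeta_1,\zeta_2)$ makes them real and positive. Their squares are then affine functions, with coefficients $O(q^2)$, of the squared moduli of the other $m$ coordinates. So these $m$ coordinates form a chart, and $M$ is a smooth manifold. We use each chart on a ball of radius $F^{-4}$.

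The set $\{z_1z_2\neq0\}$ is star-shaped in the coordinates $(v_1,v_2,z_3,\dots,z_m)$, and its complement has codimension two. Hence $M$ is simply connected. By making $v_1$ and $v_2$ positive, we identify $\{v_1v_2\neq0\}$ with the complement of a compact set in $\mathbb{C}^m/\Gamma_q$, where
$$\Gamma_q=\{\diag(\zeta^q,\zeta,\dots,\zeta):\ \zeta^{q^2+1}=1\}.$$
The group $G=U(1)\times U(m-1)$ acts on $M$ through $z$. Let $T_1,T_2,K_1,K_2$ generate the rotations of $z_1,z',v_1,v_2$. On $M$ we have
\begin{equation}\label{rel}
T_1=qK_1-K_2,\qquad T_2=K_1+qK_2.
\end{equation}
Thus $K_1=a_1\cdot T$ and $K_2=(Sa_2)\cdot T$, where $S=\diag(-1,1)$.

We now define the metric. Let $\eta_1=d\theta_1$, and write the round metric of $\mathbb{S}^{2m-3}$ as $\eta_2^2+g_{FS}$ using the Hopf fibration. For positive $2\times2$ matrices $A(y)$ and $B(y)$, put
$$g[A,B]=A(dy,dy)+B^{-1}(\eta,\eta)+2y_2\,g_{FS}.$$
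The flat metric is $g[A_0,A_0]$ with $A_0=\diag(1/2y_j)$. We shall often use the following observation, in which $dy_j$ and $T_j$ are smooth on all of $M$.

\smallskip
$(\star)$ \emph{Adding $\alpha$ to $A$ adds $\alpha(dy,dy)$ to the metric. Adding $\beta$ to $B$ adds $\beta(T,T)$ to the inverse metric.}
\smallskip

Apply Section 4 to $\lambda=(c_i/a_{i1},c_i/a_{i2},\dots,c_i/a_{i2})$, whose ellipsoid is $\{\ell_i=0\}$. We get functions $\xi_i,E_i,Q_i$ of $y$. We get a $2\times2$ matrix $N_i$ by using the vector $(\nu_1,\nu_2)$ in the formula for $N$. For $t\in[0,1]^2$, define
$$g_t=g[A_0+t_1N_1+t_2N_2,\ A_0+t_1N_1+t_2SN_2S].$$
Then $g_{(0,0)}$ is flat, $g_{(1,0)}$ is a metric $g_\lambda$, and so is $g_{(0,1)}$ after conjugating $z_1$. Our approximate soliton is
$$g=\tau g_{(1,1)},\qquad \tau=2(q^2+1)/q.$$
Let $M_t\subset M$ be the set where $\xi_i>1$ for each $i$ with $t_i<1$. In particular, $M_{(1,1)}=M$. We call a tensor \emph{tame} if its derivatives of order $k$ in the above charts are bounded by $F^{C(k)}$, for all $k\geq0$.

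\begin{Lma}\label{tame}
The metric $g_t$ extends smoothly to $M_t$. It and its inverse are tame, uniformly in $t$. The metric $g$ is complete.
\end{Lma}

\begin{proof}
The Euclidean metric on $Z$ induces a smooth quotient metric $g_*$ on $M$. By the description of the charts, $g_*$ and its inverse are tame. We have $g_*=g[A_*,B_*]$, given by the formula for $g_{(1,1)}$ with $N_i$ replaced by $N_i^*=a_ia_i^T/2\ell_i$.

Dropping the index $i$, we have $\ell=c\,\xi\sum w_j/\lambda_j$ and
\begin{equation}\label{lN}
\ell N=\frac{\xi E}{1-E}\cdot\frac{c\sum w_j/\lambda_j}{2Q}\,\nu\nu^T.
\end{equation}
This is smooth up to $\ell=0$. Its $y$-derivatives are bounded by powers of $F$, since $\partial_j\xi=\nu_j/Q$ and $1/Q\leq F$. At $\ell=0$ we have $\nu=a/c$, and the first factor equals $(1+\sum1/\lambda_j)^{-1}=c$ by our choice of $c$. So $\ell N=aa^T/2$ there. By Taylor's formula along rays, $N_i-N_i^*$ is smooth, with $y$-derivatives bounded by powers of $F$. The same holds for $t_iN_i-N_i^*$ on $M_t$.

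In particular, $t_iN_i\geq N_i^*-\Lambda A_0$ with $\Lambda=F^C$. Since also $t_iN_i\geq0$, the two matrices defining $g_t$ are at least $A_*/(2\Lambda+1)$ and $B_*/(2\Lambda+1)$. Now apply $(\star)$, first to $A$ and then to $B$. Finally, $g$ is complete because $F$ is proper and $|\nabla F|^2\leq2F/\tau$.
\end{proof}

The complex structures of $g_{(1,0)}$ and $g_{(0,1)}$ are parallel outside submanifolds of codimension two, so they extend to $M_{(1,0)}$ and $M_{(0,1)}$. Proposition \ref{stable} therefore applies on these sets.

Next we look at the corner $\ell_1=\ell_2=0$, where $F$ attains its minimum $2q+O(1)$. Put
$$u_i=\frac\tau2\ell_i,\qquad \sigma=F-\min F=\frac q{q+1}(u_1+u_2).$$
The formula for $\ell$ above gives
\begin{equation}\label{uxi}
u_1=\xi_1\Big(1-\frac{(1-1/q)\,y_2}{\xi_1+(q^2+1)c_1}\Big),
\end{equation}
and similarly for $u_2$. In particular, $u_i\leq\xi_i$ and $\sigma\leq\xi_1+\xi_2$.

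\begin{Lma}\label{corner}
Near each point of $M_t\cap\{\sigma\leq2\sqrt q\}$, the metric $\tau g_t$ differs by $o(1)$, uniformly and in every $C^k$, from
$$\sum_{i=1}^2\big(\varphi_i\,du_i^2+4\varphi_i^{-1}d\vartheta_i^2\big)+g_{\mathbb{R}^{n-4}},\qquad \varphi_i=1+\frac{t_i}{e^{u_i}-1},$$
where $\vartheta_i$ has period $2\pi$.
\end{Lma}

For $t_i=1$ the $i$-th factor is Hamilton's cigar, on which
\begin{equation}\label{cigar}
\nabla^2u_i=Ric,\qquad R=e^{-u_i},\qquad |\nabla u_i|^2=1-e^{-u_i}.
\end{equation}

\begin{proof}
In this region $y_j=q+O(\sqrt q)$. Below, $o(1)$ includes all derivatives in $(u_1,u_2)$. By \eqref{uxi}, $\xi_1=u_1+o(1)$. For the first ellipsoid, it follows that $q\nu=(1,0)+o(1)$, $qQ_1=1+o(1)$ and
$$\frac{\xi_1E_1}{1-E_1}=\frac{u_1}{e^{u_1}-1}+o(1).$$
The second ellipsoid is similar. Put $\hat a_i=\tau a_i/2$, so that $\hat a_i\cdot dy=du_i$. By \eqref{lN}, $u_i\big(\tau N_i-\hat a_i\hat a_i^T/(e^{u_i}-1)\big)$ is $o(1)$ and vanishes at $u_i=0$. Dividing by $u_i$, we get
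$$\tau N_i=\frac{\hat a_i\hat a_i^T}{e^{u_i}-1}+o(1),$$
with an error which is smooth up to the boundary. Also $\tau A_0=I+o(1)$. Hence the matrices of $g_t$ satisfy
$$\tau A(dy,dy)=\sum\varphi_i\,du_i^2+\sum o(1)\,du_jdu_k,$$
$$\tau^{-1}B(T,T)=\tfrac14\sum\varphi_iK_i^2+\sum o(1)\,K_jK_k.$$
On the model, $du_j$ and $K_j$ are bounded together with their covariant derivatives. By $(\star)$, this proves the lemma for $m=2$.

For $m>2$, use the chart with $z_1,z_2>0$. Put $\vartheta_i=\arg v_i$ and $\omega=2q(z_3,\dots,z_m)/z_2$. By symmetry we may assume that $\omega=0$ at our point. For bounded $\omega$, we have $2\tau y_2g_{FS}=|d\omega|^2+o(1)$. The forms $q\eta_1+\eta_2$ and $q\eta_2-\eta_1$, which are dual to $K_1$ and $K_2$, equal $d\vartheta_1$ and $d\vartheta_2$ up to $1$-forms in $\omega$ of size $O(1/q)$. The lemma follows.
\end{proof}

From now on, norms and derivatives refer to $g$. The error of the soliton equation is $\E=\nabla^2F-Ric-g/\tau$.

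\begin{Lma}\label{bounds}
The following estimates hold.
\begin{enumerate}
\item[(a)] $1/inj$, $|\nabla^kRm|$ and $|\nabla^{k+1}F|$ are bounded by $C(1+\sigma)^C$, where $C=C(k)$.
\item[(b)] $q^{4-n}\int_Me^{-\sigma/4}\leq C$.
\item[(c)] $\sup_Me^{3\sigma/4}(|\E|+|\nabla\E|)=o(1)$.
\end{enumerate}
\end{Lma}

\begin{proof}
Call a tensor \emph{controlled} if it and each of its covariant derivatives satisfy a bound $C(1+\sigma)^C$. On $\{\sigma\geq\sqrt q\}$ we have $q\leq F\leq C\sigma^2$, so tame tensors are controlled there. On $\{\sigma\leq\sqrt q\}$ we use Lemma \ref{corner}. This gives (a). It also gives $Vol\{\sigma\leq r\}\leq Cq^{n-4}(1+r)^C$, where $q^{n-4}$ accounts for the factor $\mathbb{CP}^{m-2}$. So (b) holds.

In the same way, $\tau g_t$ and its inverse are controlled on $M_t$. The matrix $N_i$ contains the factor $e^{-\xi_i}$. Hence $d\xi_i$ and $e^{\xi_i}\partial_{t_i}(\tau g_t)$ are controlled where $\xi_i>1$, and $e^{\xi_1+\xi_2}\partial_{t_1}\partial_{t_2}(\tau g_t)$ is controlled where $\xi_1,\xi_2>1$.

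Let $\E_t$ be the error of $\tau g_t$. By Proposition \ref{kahler}, it vanishes for $t=(1,0)$ and $(0,1)$, and it clearly vanishes for $t=(0,0)$. Where $\xi_1,\xi_2>1$, we thus have
$$\E=\int_0^1\!\!\int_0^1\partial_{t_1}\partial_{t_2}\E_t\,dt_1dt_2.$$
Where $\xi_1\leq1<\xi_2$, we have $\E=\int_0^1\partial_{t_2}\E_{(1,t_2)}dt_2$, and similarly with the indices exchanged. In all cases $e^{\xi_1+\xi_2}\E$ is controlled, so
$$|\E|+|\nabla\E|\leq C(1+\sigma)^Ce^{-\sigma}.$$
On each set $\{\sigma\leq r\}$ with $r$ fixed, the left-hand side is $o(1)$ by Lemma \ref{corner} and \eqref{cigar}. This proves (c).
\end{proof}

The following inequality is the key to the construction.

\begin{Prop}\label{gap}
For large $q$ and all compactly supported $h$,
$$\I(h)\geq c\int_M(1+\sigma)^{-2}|h|^2e^F.$$
\end{Prop}

\begin{proof}
Step 1. Let $\Phi=\frac34F-\frac14(e^{-u_1}+e^{-u_2})$, and let $\kappa$ be the largest eigenvalue of $2Rm$ on symmetric tensors. By \eqref{hardy},
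$$\I(h)\geq\int U|h|^2e^F,\qquad U=\Delta_F\Phi-|\nabla\Phi|^2-\kappa.$$
We have $|U|\leq C(1+\sigma)^C$. We claim that $U\geq F/(25\tau)$ on
$$\Omega=\{\sigma\leq\sqrt q\}\cup\{\min(u_1,u_2)\geq\sigma/10\}.$$

Consider first the product of two cigars and $\mathbb{R}^{n-4}$, with $F=u_1+u_2$. Put $r_i=1-e^{-u_i}$ and suppose $r_1\leq r_2$. Then $\kappa=1-r_1$, and \eqref{cigar} gives
\begin{align*}
U&=\sum_i\Big(1-\frac32r_i+\frac34r_i^2-\frac1{16}r_i^3\Big)-(1-r_1)\\
&=\frac16+\frac34\Big(r_1-\frac13\Big)^2+\frac34(1-r_2)^2-\frac{r_1^3+r_2^3}{16}\ \geq\ \frac1{24}.
\end{align*}
On $\{\sigma\leq\sqrt q\}$ we have $F/\tau=1+o(1)$, so the claim follows there from Lemma \ref{corner}. On the rest of $\Omega$, $g$ differs from the flat metric by $O(\sigma^Ce^{-\sigma/10})$ in $C^2$. There $U=\frac1\tau(\frac34n+\frac38F)+o(1)$, and the claim holds again.

Step 2. The functions
$$\rho_1=(u_2-2u_1-\sqrt q/4)_+,\qquad \rho_2=(u_1-2u_2-\sqrt q/4)_+$$
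have disjoint supports. Put $\chi_i=\tanh(\delta\rho_i)$ for $i=1,2$, and $\chi_0=1/\cosh(\delta\rho_1+\delta\rho_2)$. Then $\sum\chi_i^2=1$. Since $|\nabla y_j|^2\leq2y_j/\tau$, we can fix $\delta>0$, independent of $q$, such that
$$\sum|\nabla\chi_i|^2=\delta^2\chi_0^2|\nabla(\rho_1+\rho_2)|^2\leq\frac{F}{50\tau}\chi_0^2.$$

On the support of $\chi_1$ we have $\xi_2\geq u_2\geq\max\{\sqrt q/4,2\sigma/3\}$. So $g_{(1,1)}$ is $q^{-10}$-close there in $C^2$ to $g_{(1,0)}$, whose curvature is $O(q^2)$. Proposition \ref{stable} and rescaling give $\I(\chi_1h)\geq\frac1\tau\int\chi_1^2|h|^2e^F$. The same holds for $\chi_2$.

Step 3. Since $\I(h)=\sum\I(\chi_ih)-\int\sum|\nabla\chi_i|^2|h|^2e^F$, we obtain
$$\I(h)\geq\int\Big[\Big(U-\frac F{50\tau}\Big)\chi_0^2+\frac{1-\chi_0^2}{\tau}\Big]|h|^2e^F.$$
On $\Omega$, the bracket is at least $\chi_0^2/60+(1-\chi_0^2)/\tau$. Outside $\Omega$ we have $\sigma>\sqrt q$ and $\rho_1+\rho_2\geq\sigma/3$. Thus $\chi_0\leq2e^{-\delta\sigma/3}$ there, and the bracket is at least $1/(2\tau)$ for large $q$.

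Where $\sigma\leq\sqrt q/8$ we have $\chi_0=1$, so the bracket is at least $1/60$. Elsewhere it is at least $1/(2\tau)\geq c\sigma^{-2}$.
\end{proof}

\section{Non-K\"ahler expanding solitons with flat tangent cones}

\begin{Thm}\label{main}
Let $n\geq4$ be even. For every sufficiently large integer $q$, the simply connected manifold $M$ carries a complete expanding gradient Ricci soliton such that $|Sect|\leq Ce^{-cs^2}$, the tangent cone at infinity is the flat cone $\mathbb{R}^n/\Gamma_q$, and the holonomy group is $SO(n)$.
\end{Thm}

\begin{proof}
Step 1. We invert $L$, with bounds independent of $q$. By Lemma \ref{bounds}(a), there is a radius $r(x)=c(1+\sigma(x))^{-C}\leq\frac12$ such that $B_{2r(x)}(x)$, rescaled to unit size, has uniformly bounded geometry, and $\sigma$ varies by at most $1$ on it. Let $|h|_k(x)$ be the $C^{k,1/2}$ norm on $B_{r(x)}(x)$. Let $\mathcal{X}$ and $\mathcal{Y}$ be the Banach spaces of $G$-invariant symmetric $2$-tensors with norms
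$$\|h\|_{\mathcal{X}}=\sup e^{2\sigma/5}|h|_2,\qquad \|\psi\|_{\mathcal{Y}}=\sup e^{3\sigma/4}|\psi|_0.$$

Suppose $\|\psi\|_{\mathcal{Y}}\leq1$. By Lemma \ref{bounds}(b), $\int(1+\sigma)^2|\psi|^2e^\sigma\leq Cq^{n-4}$. By Proposition \ref{gap}, we can apply the Riesz theorem in the completion of $C_c^\infty$ for the norm $\sqrt{\I}$. We obtain a $G$-invariant weak solution of $Lh=\psi$, linear in $\psi$, with
$$\int_M(1+\sigma)^{-2}|h|^2e^\sigma\leq Cq^{n-4}.$$

If $\sigma(x)\leq\sqrt q$, then $B_{2r(x)}(x)$ projects into a ball of radius $C/q$ in $\mathbb{CP}^{m-2}$. So it has at least $cq^{n-4}$ disjoint images under $G$. If $\sigma(x)>\sqrt q$, then $q^{n-4}\leq\sigma(x)^{2n}$. In both cases,
$$\int_{B_{2r(x)}(x)}|h|^2\leq C(1+\sigma(x))^Ce^{-\sigma(x)}.$$
The interior Schauder estimates give $|h|_2\leq C(1+\sigma)^Ce^{-\sigma/2}$. Thus $L$ has a right inverse $P:\mathcal{Y}\rightarrow\mathcal{X}$ with $\|P\|\leq C$.

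Step 2. We solve the soliton equation by DeTurck's method. For $\hat g=g+h$, put
$$X=\nabla^gF+W,\qquad W^k=\hat g^{ij}(\hat\Gamma_{ij}^k-\Gamma_{ij}^k).$$
The usual expansion of the Ricci--DeTurck operator \cite[Lemma 2.1]{Shi} gives
$$\mathcal{L}_X\hat g-2Ric(\hat g)-\frac2\tau\hat g=2\E+Lh+\E h+h\E+\mathcal{N}(h).$$
Here $\mathcal{N}(h)$ is a sum of terms $h*\nabla^2h$, $\nabla h*\nabla h$ and $Rm*h*h$, with coefficients smooth in $h$. Since $2\cdot\frac25>\frac34$, on a small ball of $\mathcal{X}$ we have
$$\|\mathcal{N}(h)-\mathcal{N}(h')\|_{\mathcal{Y}}\leq C(\|h\|_{\mathcal{X}}+\|h'\|_{\mathcal{X}})\|h-h'\|_{\mathcal{X}}.$$
By Lemma \ref{bounds}(c), $\|\E\|_{\mathcal{Y}}=o(1)$. So for large $q$, the map
$$h\mapsto-P(2\E+\E h+h\E+\mathcal{N}(h))$$
is a contraction of a small ball, and its fixed point has $\|h\|_{\mathcal{X}}=o(1)$.

The metric $\hat g$ is complete and $G$-invariant, it is smooth by elliptic regularity, and $\frac12\mathcal{L}_X\hat g=Ric(\hat g)+\hat g/\tau$. We now fix $q$ and let the constants depend on it. At infinity, $\hat g$ differs from the flat metric $\tau g_{(0,0)}$ by $O(e^{-F/3})$ in $C^2$. This gives the curvature decay and the tangent cone.

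Step 3. We show that $X$ is a gradient. All operators now refer to $\hat g$. Let $D=\Delta+X-\frac2\tau$, acting on functions. Comparison with the flat metric shows that $D(F+\frac n2)=O(e^{-F/3})$, and that $De^{-F/3}\leq-e^{-F/3}$ outside a compact set. Solving Dirichlet problems on an exhaustion and using the maximum principle, we find $\phi=O(e^{-F/3})$ such that $\hat F=F+\frac n2+\phi$ satisfies $D\hat F=0$. By interior estimates, $d\phi\rightarrow0$ at infinity. Hence $\gamma=X^\flat-d\hat F$ tends to zero.

The divergence of the soliton equation gives $\Delta X=-Ric(X)$. Also $\mathcal{L}_XX^\flat=2Ric(X^\flat)+\frac2\tau X^\flat$. So both $X^\flat$ and $d\hat F$, and therefore $\gamma$, satisfy
$$\Delta\gamma-Ric(\gamma)+\mathcal{L}_X\gamma=\frac2\tau\gamma.$$
Taking the inner product with $\gamma$, we get
$$\frac12(\Delta+X)|\gamma|^2=|\nabla\gamma|^2+\frac1\tau|\gamma|^2.$$
By the maximum principle, $\gamma=0$. Thus $(M,\hat g/\tau,-\hat F)$ is an expanding gradient soliton in the normalization of Section 2.

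Step 4. We determine the holonomy. The scalar curvature of $\hat g$ is close to $2$ at the corner and tends to zero at infinity, so $\hat g$ is not Einstein. It is also irreducible. Indeed, in a product with decaying curvature, the factor complementary to a non-flat one is compact. Being simply connected, it is non-flat too, and then $M$ would be compact. By Berger's classification \cite[Chapter 10]{Be}, the holonomy is $SO(n)$ or $U(m)$.

Suppose that it is $U(m)$, and work with the metric $\hat g/\tau$. The parallel complex structure $J$ is unique up to sign, hence $G$-invariant. For $K$ in the span of the fields $\partial_{\theta_j}$, put $Y=-JK$ and
$$\mu_K=\tfrac12\big(\dv Y+\langle X,Y\rangle\big).$$
The tensor $\nabla Y$ is symmetric, $\nabla\dv Y=-2Ric(Y)$ and $[K,X]=0$. It follows that
$$\nabla\mu_K=(\nabla^2\hat F-Ric)(Y)=Y.$$

Each of the fields $K_i$ and $\partial_{\theta_j}$ vanishes on a connected submanifold of codimension two, namely $\{v_i=0\}$ or $\{z_j=0\}$, and rotates its normal plane with unit speed. On this submanifold, $\nabla^2\mu_K$ is $\epsilon$ times the normal projection and $\mu_K=\epsilon$, for a sign $\epsilon=\pm1$. Let $\epsilon_i$ be the sign for $K_i$.

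Consider the spheres $\Sigma_i=\{v_i=z_3=\dots=z_m=0\}$. They are components of fixed sets of subtori, hence $J$-complex. They meet at a point $o$. The other fixed point of the torus on $\Sigma_1$ is the point $o_1$ where $z_1=0$, and on $\Sigma_2$ it is the point $o_2$ where $z'=0$.

On $\Sigma_1$, the function $\epsilon_2\mu_{K_2}$ has only the critical points $o$ and $o_1$, and it has a strict local minimum, equal to $1$, at $o$. Therefore, by \eqref{rel},
$$1<\epsilon_2\mu_{K_2}(o_1)=\epsilon_2(q\mu_{K_1}-\mu_{T_1})(o_1)\leq q\epsilon_1\epsilon_2+1.$$
The same argument on $\Sigma_2$ gives
$$1<\epsilon_1\mu_{K_1}(o_2)=\epsilon_1(\mu_{T_2}-q\mu_{K_2})(o_2)\leq m-1-q\epsilon_1\epsilon_2.$$
The first inequality forces $\epsilon_1\epsilon_2=1$, and then the second one fails for $q\geq m$. So the holonomy is $SO(n)$.
\end{proof}

Different values of $q$ give different solitons, since $|\Gamma_q|=q^2+1$. By Lemma \ref{chan}(c), there are no such examples in odd dimensions.

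When $n=4$, the tangent cone itself does not occur in the K\"ahler classification. For each of its parallel complex structures, the minimal resolution of $\mathbb{R}^4/\Gamma_q$ is described by the continued fraction $(q^2+1)/q=[q+1,2,\dots,2]$. It contains $(-2)$-curves, so by \cite[Corollary B]{CDS} no smooth K\"ahler expanding soliton is asymptotic to this cone. We have not determined the full list of groups $\Gamma$ which can occur in Theorem \ref{rigid}.

\end{document}
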